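\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Corollary}[equation]{Corollary}
\newtheorem{Lemma}[equation]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ave}[1]{\langle #1\rangle}
\newcommand{\Dini}{\textup{Dini}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[A short proof of bilinear sparse domination]{A short proof of sparse domination for bilinear Calder\'on--Zygmund operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Dami\'an, Hormozi and Li that the maximal truncation of a bilinear Calder\'on--Zygmund operator with Dini-continuous kernel is pointwise dominated by sparse operators, with the same quantitative bound. The proof starts from the strong-type inequality in the definition of the operator. It uses no prior endpoint theory, no Cotlar inequality, no grand maximal operator and no recursive inequality. The sparse family is chosen by a greedy rule, and the pointwise bound follows from the intermediate value theorem.
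\end{abstract}
\maketitle

\section{Introduction}\label{Sect:intro}

Sparse operators entered the theory of singular integrals through the search for sharp weighted inequalities. After T. Hyt\"onen \cite{Hyt} had proved the $A_2$ theorem, A. Lerner \cite{Ler1} reduced it to an estimate for sums of averages over a family $\mathcal S$ of dyadic cubes which is \emph{sparse}, meaning that at most half of each cube of $\mathcal S$ is covered by its proper subcubes in $\mathcal S$. The bilinear version of these sums is
\begin{equation}\label{eq:sparseop}
\mathcal A_{\mathcal S}(f_1,f_2):=\sum_{R\in\mathcal S}\ave{|f_1|}_R\ave{|f_2|}_R\one_R .
\end{equation}
W. Dami\'an, A. Lerner and C. P\'erez \cite{DLP} showed that such operators control bilinear Calder\'on--Zygmund operators in Banach function norms, and K. Li, K. Moen and W. Sun \cite{LMS} found their sharp weighted bounds. Pointwise control, for log-Dini kernels, is due to J.M. Conde-Alonso and G. Rey \cite{CR} and to A. Lerner and F. Nazarov \cite{LN}.

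In the linear case, M. Lacey \cite{Lac} reached the Dini condition, and T. Hyt\"onen, L. Roncal and O. Tapiola \cite{HRT} made his bound quantitative. The bilinear theorem was then proved by W. Dami\'an, M. Hormozi and K. Li \cite{DHL}. It says that for compactly supported $f_1,f_2\in L^1(\R^n)$ there are sparse families $\mathcal S^u$, one in each of the $3^n$ adjacent dyadic systems, for which the maximal truncation $T_\sharp$ satisfies
\begin{equation}\label{eq:DHL}
T_\sharp(f_1,f_2)\le c_n\big(\|T\|_{L^{q_1}\times L^{q_2}\to L^q}+C_K+\|\omega\|_{\Dini}\big)\sum_u\mathcal A_{\mathcal S^u}(f_1,f_2)
\end{equation}
almost everywhere (see Section~\ref{Sect:prelim} for the definitions).

Lacey's recursion was later simplified by Lerner \cite{Ler2}, whose argument was made multilinear by Li \cite{Li}, and simplified again by Lerner and S. Ombrosi \cite{LO}. Their scheme, which has a multilinear version \cite[Section 3]{LO}, is the shortest we know of, and recursions of this kind are still the ones in use \cite{DP,Ler3}. To obtain \eqref{eq:DHL} from it one needs the following.
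\begin{itemize}
\item[(a)] The $L^1\times L^1\to L^{1/2,\infty}$ bound for $T$. In \cite{DHL} this comes from two Calder\'on--Zygmund decompositions, which produce four terms, the last one a double sum over pairs of bad cubes.
\item[(b)] The same bound for $T_\sharp$, through the inequalities of Cotlar and Kolmogorov.
\item[(c)] A weak-type bound for an auxiliary maximal operator which measures the oscillation of the tails.
\item[(d)] A recursive inequality, its iteration and a passage to the limit.
\item[(e)] A conversion of the resulting cubes into dyadic families which are sparse in the above sense.
\end{itemize}

The purpose of this note is to prove \eqref{eq:DHL} from the definitions, in two steps. The first one, Lemma~\ref{Lem:key}, replaces (a), (b) and (c). It is a weak-type estimate for the truncations $T_\varepsilon$, deduced directly from the strong-type hypothesis. We average both functions over a single family of stopping cubes and move the averages onto the kernel. No bad functions appear, and only one kernel difference has to be estimated.

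The second step replaces (d) and (e). A cube $R$ \emph{controls} most of its subcubes: for fixed $x$, the values $|T_\varepsilon(f_1,f_2)(x)|$ attached to them all lie in one interval, whose length is a multiple of $\ave{|f_1|}_R\ave{|f_2|}_R$. We go through the cubes from large to small, and keep those which are not controlled by a cube kept earlier. This family is sparse by construction. Since $|T_\varepsilon(f_1,f_2)(x)|$ takes every value strictly between $0$ and $T_\sharp(f_1,f_2)(x)$, the latter is at most the total length of the intervals, and that total is a multiple of \eqref{eq:sparseop}. The inequality obtained in this way holds at every point, and the union of the $3^n$ families is itself sparse.

Several ingredients are borrowed. Stopping cubes and Marcinkiewicz-type sums are classical, and a common decomposition of two functions is used for sparse forms in \cite{CCDO,BC}. Comparing the tail on a cube with its value at one good point is Cotlar's idea, which we use in the form given in \cite{LO}. Tripling the cubes of a dyadic grid to get $3^n$ grids comes from \cite{LN}. Cubes of all the adjacent systems are processed in order of size inside the recursions of \cite{Lac,HRT,FZ}, and we treat the large scales as in \cite{HRT}. The closest statement to our second step is the principle of F.C. de Fran\c ca Silva and P. Zorin-Kranich \cite{FZ}, which derives sparse domination from a nontangential weak-type bound by Lacey's recursion. We have not seen our selection rule, or the argument by covering the range of the truncations, in earlier work.

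Section~\ref{Sect:prelim} contains the definitions and Section~\ref{Sect:main} the whole proof. In Section~\ref{Sect:appl} we note some consequences. Section~\ref{Sect:app}, which is not needed for the proof, concerns a parameter in the definition of the kernel.

We write $|Q|$ and $\ell(Q)$ for the measure and the side length of a cube $Q$, $3Q$ for its concentric triple, $Q^2=Q\times Q$ and $\ave f_Q=|Q|^{-1}\int_Qf$. Also, $\vec f=(f_1,f_2)$ and $\vec f\one_Q=(f_1\one_Q,f_2\one_Q)$. The notation $A\lesssim B$ means $A\le c_nB$, with $c_n$ depending only on $n$.

\section{Preliminaries}\label{Sect:prelim}

\subsection{Bilinear Calder\'on--Zygmund operators with Dini kernel}
Our hypotheses are those of \cite{DHL}. Let $1\le q_1,q_2<\infty$ and $1/q=1/q_1+1/q_2$, so that $q\ge1/2$. Let $T:L^{q_1}\times L^{q_2}\to L^q$ be a bounded bilinear operator, with norm $\|T\|$, such that
\begin{equation}\label{eq:rep}
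T(\vec f)(x)=\iint K(x,y,z)f_1(y)f_2(z)\,dy\,dz
\end{equation}
for Schwartz functions $f_1,f_2$ and $x\notin\supp f_1\cap\supp f_2$. Writing $d=|x-y|+|x-z|$, we assume the size condition $|K(x,y,z)|\le C_Kd^{-2n}$ and the smoothness condition
\begin{multline*}
|K(x+h,y,z)-K(x,y,z)|+|K(x,y+h,z)-K(x,y,z)|\\
+|K(x,y,z+h)-K(x,y,z)|\le d^{-2n}\,\omega(|h|/d)
\end{multline*}
for $|h|\le\tau\max\{|x-y|,|x-z|\}$. Here $\tau\in(0,1)$ is fixed, and $\omega$ is a modulus of continuity (nondecreasing and subadditive, with $\omega(0)=0$) such that $\|\omega\|_{\Dini}:=\int_0^1\omega(t)\,dt/t<\infty$. We set
\[
C_T:=\|T\|+C_K\log(e/\tau)+\|\omega\|_{\Dini}.
\]
For the customary $\tau=1/2$, or any other fixed value, $C_T$ is comparable to the constant in \eqref{eq:DHL}. The dependence on $\tau$ is not displayed in \cite{DHL}. It cannot be avoided, as we show in Section~\ref{Sect:app}.

For $f_1,f_2\in L^1$, the truncations and the maximal truncation are
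\[
T_\varepsilon(\vec f)(x):=\iint_{|x-y|^2+|x-z|^2>\varepsilon^2}K(x,y,z)f_1(y)f_2(z)\,dy\,dz
\]
and $T_\sharp(\vec f):=\sup_{\varepsilon>0}|T_\varepsilon(\vec f)|$. By the size condition and dominated convergence, for every $x$ the function $\varepsilon\mapsto T_\varepsilon(\vec f)(x)$ is continuous on $(0,\infty)$ and tends to $0$ at infinity.

For $x$ in the interior of a cube $P$ we also consider the tail
\[
T^P(\vec f)(x):=\iint_{\R^{2n}\setminus P^2}K(x,y,z)f_1(y)f_2(z)\,dy\,dz .
\]
If $P=3Q$ and $\vec g\in L^{q_1}\times L^{q_2}$, then
\begin{equation}\label{eq:tail}
T^{P}(\vec g)=T(\vec g)-T(\vec g\one_{P})\qquad\text{a.e. on }Q.
\end{equation}
Indeed, the right-hand side is $T(g_1\one_{P^c},g_2)+T(g_1\one_P,g_2\one_{P^c})$, and in each term one of the two functions vanishes on $P$. Formula \eqref{eq:rep} extends to such pairs by density, because the size condition and H\"older's inequality make the integral over $\R^{2n}\setminus(2Q)^2$ a bounded form on $L^{q_1}\times L^{q_2}$, uniformly for $x\in Q$.

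\subsection{Dyadic systems and sparse families}
The adjacent dyadic systems are
\[
\mathcal D^u:=\{2^{-k}([0,1)^n+m+(-1)^k\tfrac13u):k\in\Z,\ m\in\Z^n\},\qquad u\in\{0,1,2\}^n,
\]
and $\mathcal D_0$ is their disjoint union. We call $\mathcal S\subset\mathcal D_0$ \emph{sparse} if
\begin{equation}\label{eq:sparse}
\Big|\bigcup_{P\in\mathcal S,\ P\subsetneq R}P\Big|\le\frac12|R|\qquad\text{for all }R\in\mathcal S.
\end{equation}
In that case, in each family $\mathcal S^u:=\mathcal S\cap\mathcal D^u$ the children of a cube $R$ (its maximal proper subcubes in $\mathcal S^u$) have total measure at most $|R|/2$. This is the sparseness required in \cite{DHL}.

It is convenient to parametrize $\mathcal D_0$ by the single dyadic grid
\[
\mathcal G:=\{\tfrac13\,2^{-k}([0,1)^n+j):k\in\Z,\ j\in\Z^n\}.
\]
The triple of the cube with parameters $k,j$ is $2^{-k}([0,1)^n+\frac13(j-(1,\dots,1)))$. Every point of $\Z^n$ is uniquely of the form $3m+(-1)^ku$, so $Q\mapsto3Q$ is a bijection from $\mathcal G$ onto $\mathcal D_0$. We will use that
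\begin{equation}\label{eq:sep}
|x-y|>\ell(Q)\qquad\text{if }x\in Q\text{ and }y\notin3Q.
\end{equation}

\section{The domination theorem}\label{Sect:main}

\subsection{Some notation and a kernel estimate}
To each $P=3Q\in\mathcal D_0$ we attach the region
\[
\Gamma(P):=Q\times(\ell(Q)/2,\ell(Q)].
\]
These regions partition $\R^n\times(0,\infty)$. By \eqref{eq:sep}, for any cube $R$,
\begin{equation}\label{eq:split}
T_\varepsilon(\vec f)(x)=T_\varepsilon(\vec f\one_R)(x)+T^R(\vec f)(x)\qquad\text{if }(x,\varepsilon)\in\Gamma(P),\ P\subset R.
\end{equation}
Note that the last term does not depend on $\varepsilon$.

The two conditions on $K$ can be combined by means of the function
\[
\Delta(t):=\begin{cases}\omega(2\sqrt n\,t),&0\le t\le\tau/(4\sqrt n),\\ 2C_K,&\tau/(4\sqrt n)<t<1,\\ 0,&t\ge1.\end{cases}
\]

\begin{Lemma}\label{Lem:kernel}
We have $C_\Delta:=\sum_{j\in\Z}\Delta(2^{-j})\lesssim C_T$. Moreover, suppose that one of the points $x,y,z$ is moved within a cube of side $t\ell$, where $0\le t<1$, and that $\max\{|x-y|,|x-z|\}\ge\ell/2$ before and after the move. Then $K(x,y,z)$ changes by at most $(2/\ell)^{2n}\Delta(t)$.
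\end{Lemma}

\begin{proof}
At most $\log_2(4\sqrt n/\tau)$ of the numbers $2^{-j}$ lie in the middle range. Those in the first range contribute at most $\|\omega\|_{\Dini}/\log2$, since $\omega(s)\log2\le\int_s^{2s}\omega(t)\,dt/t$. For the second claim, $d\ge\ell/2$ and the displacement is at most $\sqrt n\,t\ell$. Use the smoothness condition if $t\le\tau/(4\sqrt n)$, and the size condition otherwise.
\end{proof}

\subsection{The theorem and the key lemma}
The following result contains \eqref{eq:DHL}, because $\mathcal A_{\mathcal S}=\sum_u\mathcal A_{\mathcal S^u}$.

\begin{Theorem}\label{Thm:main}
Let $T$ be as in Section~\ref{Sect:prelim}, and let $f_1,f_2\in L^1(\R^n)$ have compact support. There is a sparse family $\mathcal S\subset\mathcal D_0$ such that
\[
T_\sharp(\vec f)(x)\le c_nC_T\,\mathcal A_{\mathcal S}(\vec f)(x)\qquad\text{for every }x\in\R^n.
\]
\end{Theorem}

The boundedness of $T$ and the smoothness of $K$ enter only through the next lemma.

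\begin{Lemma}\label{Lem:key}
Let $f_1,f_2\in L^1(\R^n)$ and $s>0$. There is a set $\Omega$ with $|\Omega|\le s$ such that, for every $P\in\mathcal D_0$ not contained in $\Omega$,
\[
|T_\varepsilon(\vec f)(x)|\lesssim C_T\,\frac{\|f_1\|_{L^1}\|f_2\|_{L^1}}{s^2}\qquad\text{for all }(x,\varepsilon)\in\Gamma(P).
\]
\end{Lemma}

\begin{proof}
We may assume that $\|f_1\|_{L^1}=\|f_2\|_{L^1}=1$. Put $F=|f_1|+|f_2|$ and $\lambda=2\cdot3^{2n+1}/s$. The bound to be proved is then $|T_\varepsilon(\vec f)(x)|\lesssim C_T\lambda^2$.

\smallskip\emph{The exceptional set.}
Let $\mathcal W$ consist of the maximal cubes $W\in\mathcal G$ with $\ave F_W>\lambda$, so that $\sum_{W\in\mathcal W}|W|\le2/\lambda$. If $y\in W\in\mathcal W$, put $W(y)=W$ and $\rho(y)=\ell(W)$. For all other $y$, put $W(y)=\{y\}$ and $\rho(y)=0$. Let $g_i(y)$ be the average of $f_i$ over $W(y)$, an average over a point being the value there. Then $\|g_i\|_{L^1}\le1$, and $\|g_i\|_{L^\infty}\le\mu:=2^n\lambda$ by maximality and Lebesgue's differentiation theorem.

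If $\|v_i\|_{L^\infty}\le\mu$ and $\|v_i\|_{L^1}\le\mu\sigma$ for $i=1,2$, then $\|v_i\|_{L^{q_i}}\le\mu\sigma^{1/q_i}$. Chebyshev's inequality and $q\ge1/2$ therefore give
\begin{equation}\label{eq:cheb}
|\{|T(\vec v)|>\kappa\|T\|\mu^2\}|\le\kappa^{-q}\sigma\le\kappa^{-1/2}\sigma,\qquad\kappa\ge1.
\end{equation}
Next, define
\[
I(x):=\sum_{L\in\mathcal G,\ L\ni x}\big\langle\Delta(\rho/\ell(L))\,F\big\rangle_{3L}.
\]
Each point lies in $3L$ for exactly $3^n$ cubes $L\in\mathcal G$ of each side length $\ell$, and $\rho(y)/\ell$ is zero or a power of $2$. Hence
\[
\int I=\int F(y)\sum_\ell\Delta(\rho(y)/\ell)\,dy\le2C_\Delta .
\]
By this and \eqref{eq:cheb} with $\vec v=\vec g$, $\sigma=1/\lambda$ and $\kappa=1$, the set
\[
E:=\bigcup_{W\in\mathcal W}3W\ \cup\ \{I>C_\Delta\lambda\}\ \cup\ \{|T(\vec g)|>\|T\|\mu^2\}
\]
has measure at most $(2\cdot3^n+2+1)/\lambda\le3^{n+1}/\lambda$. Let $\Omega$ be the union of the cubes $3Q$ with $Q\in\mathcal G$ and $|Q\cap E|>|Q|/2$. The maximal such $Q$ are disjoint and their triples cover $\Omega$, so $|\Omega|\le2\cdot3^n|E|\le s$.

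\smallskip\emph{A good point.}
Fix $P=3Q\not\subset\Omega$ and $(x,\varepsilon)\in\Gamma(P)$. The set $E$ covers at most half of $Q$. By \eqref{eq:cheb} with $\vec v=\vec g\one_P$, $\sigma=3^n|Q|$ and $\kappa=9^{n+1}$, we have $|T(\vec g\one_P)|\le9^{n+1}\|T\|\mu^2$ outside a set of measure $|Q|/3$. So \eqref{eq:tail} provides a point $x'\in Q\setminus E$ with
\begin{equation}\label{eq:A}
|T^P(\vec g)(x')|\lesssim\|T\|\lambda^2 .
\end{equation}
Let $Q=Q_0\subset Q_1\subset\cdots$ be the ancestors of $Q$ in $\mathcal G$, and write $\ell_k=\ell(Q_k)$ and $P_k=3Q_k$. None of the $3^n$ cubes of side $\ell_k$ which make up $P_k$ is contained in a cube $W\in\mathcal W$, since otherwise $x'\in Q_k\subset3W\subset E$. Therefore, for all $k\ge0$,
\begin{equation}\label{eq:good}
\ave F_{P_k}\le\lambda,\qquad\text{and}\qquad W(y)\subset P_k,\quad\rho(y)<\ell_k\quad\text{for }y\in P_k.
\end{equation}
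In particular, as $\varepsilon>\ell(P)/6$, the size condition gives
\begin{equation}\label{eq:B}
|T_\varepsilon(\vec f\one_P)(x)|\le C_K\varepsilon^{-2n}|P|^2\ave F_P^2\le6^{2n}C_K\lambda^2.
\end{equation}

\smallskip\emph{Comparison of the tails.}
The shells $U_k=P_k^2\setminus P_{k-1}^2$, $k\ge1$, partition $\R^{2n}\setminus P^2$, and by \eqref{eq:good} each of them is a union of sets $W(y)\times W(z)$. Let $\widetilde K(y,z)$ be the average of $K(x',\cdot,\cdot)$ over $W(y)\times W(z)$. Since $K(x',\cdot,\cdot)$ is bounded off $P^2$, Fubini's theorem lets us move the averages from the functions to the kernel:
\[
T^P(\vec g)(x')=\iint_{\R^{2n}\setminus P^2}\widetilde K(y,z)f_1(y)f_2(z)\,dy\,dz .
\]
Let $(y,z)\in U_k$. Move $x$ to $x'$ within $Q$, then $y$ within $W(y)$, and then $z$ within $W(z)$. The first point stays in $Q_{k-1}$ and the pair formed by the other two stays in $U_k$. By \eqref{eq:sep} and \eqref{eq:good}, Lemma~\ref{Lem:kernel} applies to each move with $\ell=\ell_k$, and so
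\[
|K(x,y,z)-\widetilde K(y,z)|\le(2/\ell_k)^{2n}\big(\Delta(2^{-k})+\Delta(\rho(y)/\ell_k)+\Delta(\rho(z)/\ell_k)\big).
\]
Multiply by $F(y)F(z)$, integrate over $U_k\subset P_k^2$, and sum over $k$. Using $\ave F_{P_k}\le\lambda$ and $x'\notin E$, we obtain
\begin{equation}\label{eq:C}
\begin{split}
|T^P(\vec f)(x)-T^P(\vec g)(x')|&\le6^{2n}\sum_{k\ge1}\Big(\lambda^2\Delta(2^{-k})+2\lambda\big\langle\Delta(\rho/\ell_k)F\big\rangle_{P_k}\Big)\\
&\le6^{2n}\big(C_\Delta\lambda^2+2\lambda I(x')\big)\lesssim C_T\lambda^2 .
\end{split}
\end{equation}
By \eqref{eq:split} with $R=P$, the lemma follows on adding \eqref{eq:A}, \eqref{eq:B} and \eqref{eq:C}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:main}]
For $R\in\mathcal D_0$ write $a(R)=\ave{|f_1|}_R\ave{|f_2|}_R$, and let $\Omega_R$ be the set given by Lemma~\ref{Lem:key} for $\vec f\one_R$ and $s=|R|/2$. Say that $R$ \emph{controls} $P\in\mathcal D_0$ if $P\subset R$ and $P\not\subset\Omega_R$. Every cube controls itself, since $|\Omega_R|<|R|$. By the lemma and \eqref{eq:split}, there is a constant $C\lesssim C_T$ such that
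\begin{equation}\label{eq:control}
|T_\varepsilon(\vec f)(x)-T^R(\vec f)(x)|\le C\,a(R)\quad\text{if $R$ controls $P$ and }(x,\varepsilon)\in\Gamma(P).
\end{equation}

\smallskip\emph{The family.}
Choose a side length $r_0$ of $\mathcal G$ so large that $f_1$ and $f_2$ are supported in $B(0,r_0/2)$. Put $r_k=2^kr_0$ and $R_k=[-r_k,2r_k)^n\in\mathcal D_0$ for $k\ge0$. There are finitely many cubes of $\mathcal D_0$ of each size in $R_0$, so we can list all the cubes of $\mathcal D_0$ contained in $R_0$ in order of nonincreasing size. Go through the list and \emph{select a cube unless it is controlled by a cube selected before it}. Then $R_0$ is selected, and every cube in the list is controlled by a selected cube. Let $\mathcal S$ consist of the selected cubes together with $R_1,R_2,\dots$

If $P\subsetneq R$ are both selected, then $R$ came first and does not control $P$, which means that $P\subset\Omega_R$. The cubes of $\mathcal S$ strictly contained in $R_k$, $k\ge1$, lie in $R_{k-1}$. In both cases \eqref{eq:sparse} holds, so $\mathcal S$ is sparse.

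\smallskip\emph{The pointwise bound.}
Fix $x\in\R^n$ and put $\phi(\varepsilon)=|T_\varepsilon(\vec f)(x)|$. Let $k\ge0$ be the least integer with $|x|<r_k$, so that $x\in R_k$.

Suppose that $|x|+4\varepsilon\le r_0$, and let $P$ be the cube with $(x,\varepsilon)\in\Gamma(P)$. The points of $P$ differ from $x$ by less than $4\varepsilon$ in each coordinate, so $P\subset R_0$. Hence $P$ is controlled by a selected cube $R$, which contains $x$ in its interior. By \eqref{eq:control}, $\phi(\varepsilon)$ belongs to the closed interval $J_R$ with center $|T^R(\vec f)(x)|$ and length $2Ca(R)$. This interval depends only on $x$ and $R$.

Suppose instead that $|x|+4\varepsilon>r_0$. In the integral defining $T_\varepsilon(\vec f)(x)$ we have $d>\varepsilon$ and $d\ge|x|-r_0/2$, whence
\[
5d\ge|x|+4\varepsilon-r_0/2\ge\tfrac12\max\{|x|,r_0\}\ge r_k/4 .
\]
By the size condition, $\phi(\varepsilon)$ belongs to $J:=[0,60^{2n}C_K\,a(R_k)]$.

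Thus the range of $\phi$ is covered by $J$ and the countably many intervals $J_R$. On the other hand, $\phi$ is continuous and tends to $0$ at infinity, so its range contains the interval $(0,T_\sharp(\vec f)(x))$. Comparing lengths,
\[
T_\sharp(\vec f)(x)\le60^{2n}C_K\,a(R_k)+2C\sum_{R\in\mathcal S,\ R\ni x}a(R)\lesssim C_T\,\mathcal A_{\mathcal S}(\vec f)(x).\qedhere
\]
\end{proof}

\section{Applications and extensions}\label{Sect:appl}

\subsection{The endpoint estimate}
The weak-type bound for $T_\sharp$, which the proof in \cite{DHL} takes as its input, comes out as a by-product.

\begin{Corollary}
$\|T_\sharp\|_{L^1\times L^1\to L^{1/2,\infty}}\lesssim C_T$.
\end{Corollary}

\begin{proof}
Let $\Omega$ be as in Lemma~\ref{Lem:key}. If $x\notin\Omega$ and $(x,\varepsilon)\in\Gamma(P)$, then $P\not\subset\Omega$. Hence, for every $s>0$, we have $T_\sharp(\vec f)\lesssim C_Ts^{-2}\|f_1\|_{L^1}\|f_2\|_{L^1}$ outside a set of measure at most $s$.
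\end{proof}

\subsection{The multilinear case}
Only the bookkeeping changes for $m$-linear operators, and the constants then depend on $m$ as well. In Lemma~\ref{Lem:key} one takes $F=\sum_i|f_i|$, uses $q\ge1/m$ in \eqref{eq:cheb}, and moves $m+1$ points in the shells $P_k^m\setminus P_{k-1}^m$. The sum in \eqref{eq:C} is at most $C_\Delta\lambda^m+m\lambda^{m-1}I(x')$, and $s^{-2}$ becomes $s^{-m}$. The selection and the covering argument are the same, with $a(R)=\prod_i\ave{|f_i|}_R$.

\section{Appendix}\label{Sect:app}

We check that $\tau$ has to be regarded as fixed in \eqref{eq:DHL}, so that nothing is lost by its presence in $C_T$.

\begin{Proposition}
For $n=1$, there is no constant $c_1$ with which \eqref{eq:DHL} holds for all $\tau\in(0,1)$ simultaneously.
\end{Proposition}

\begin{proof}
Fix a real even Schwartz function $\psi$ with $\one_{[-1/2,1/2]}\le\widehat\psi\le\one_{[-1,1]}$. Put $\psi_k=2^{-k}\psi(2^{-k}\,\cdot)$ and $e_k(x)=e^{2\pi ikx}$, and consider
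\[
T(\vec f)=\sum_{k=1}^N\big((e_k\psi_k)*f_1\big)\big((e_{-k}\psi_k)*f_2\big).
\]
The multipliers $\widehat{\psi_k}(\cdot\mp k)$ are bounded by $1$ and have essentially disjoint supports, so $\|T\|_{L^2\times L^2\to L^1}\le1$. The kernel satisfies $|K|\lesssim\sum_k4^{-k}(1+2^{-k}d)^{-3}\lesssim d^{-2}$, uniformly in $N$. It is also a Schwartz function of $(x-y,x-z)$. Hence there is $B_N$ such that the smoothness condition holds for every $\tau\le1/4$ with $\omega(t)=B_N\min\{t,\tau\}$. Taking $\tau$ small, we get $\|\omega\|_{\Dini}=B_N\tau\log(e/\tau)\le1$.

Suppose that \eqref{eq:DHL} held uniformly in $\tau$. The kernel is bounded, so $|T(\vec f)|\le T_\sharp(\vec f)$. Sparseness and the boundedness of the Hardy--Littlewood operator $M$ on $L^{4/3}$ would give, uniformly in $N$,
\[
\int|T(\vec f)|^{2/3}\lesssim\sum_u\sum_{R\in\mathcal S^u}a(R)^{2/3}|R|\lesssim\int(Mf_1\,Mf_2)^{2/3}\lesssim\prod_{i=1}^2\|f_i\|_{L^{4/3}}^{2/3},
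\]
first for compactly supported functions and then, by Fatou's lemma, for Schwartz functions. Take $f_1=\overline{f_2}=\psi_{N+1}\sum_{k=1}^Ne_k$. Then $(e_k\psi_k)*f_1=e_k\psi_{N+1}$, so $T(\vec f)=N\psi_{N+1}^2$. Since $\int_0^1|\sum_{k=1}^Ne_k|^{4/3}\lesssim N^{1/3}$, summing over unit intervals gives $\|f_i\|_{L^{4/3}}\lesssim N^{1/4}\|\psi_{N+1}\|_{L^{4/3}}$. It follows that $N\lesssim N^{1/2}$, which is false for large $N$.
\end{proof}

\end{document}
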